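\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}

\title{Homotopy invariance of shifted cotangent bundles\\ via critical values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Campos says that a homotopy equivalence of dg vector bundles extends to an $\infty$-quasi-isomorphism between the Poisson algebras of their shifted cotangent bundles. We give a short proof. The morphism adds a trivial contractible bundle and then takes a critical value, and the identities it has to satisfy follow from the chain rule.
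\end{abstract}

Lie algebroids, $L_\infty$ algebroids and their bialgebroid variants on a dg vector bundle $E\to M$ are all Maurer--Cartan elements of one shifted Poisson algebra, the algebra $\mathcal O_{T^*[1]E}$ with the big bracket. Campos \cite{Campos} showed that these structures can be moved along a homotopy equivalence all at once, by proving the following statement about the Poisson algebra itself.

\medskip
\noindent\textbf{Theorem \ref{thm:main}.}
\emph{A homotopy equivalence between dg vector bundles $E$ and $F$ extends to $C^\infty(M)$-linear $\infty$-quasi-isomorphisms of shifted Poisson algebras between $\mathcal O_{T^*[1]E}$ and $\mathcal O_{T^*[1]F}$, in both directions, which respect the biweight.}
\medskip

The proof in \cite{Campos}, the only one we know of, defines the components of the morphism over a point as signed sums over labeled trees, and checks the $L_\infty$ equations by matching trees that have a marked edge. It reaches a general base through compatible connections and a mapping cylinder. Pym and Safronov \cite{PS} also use a mapping cylinder for their related transfer theorem for $L_\infty$ algebroids.

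The proof below needs no trees, connections or mapping cylinder, and no sign has to be computed. The differential of an acyclic summand is a nondegenerate quadratic function of half of the corresponding variables. We set the other half to zero and take the critical value in the first half. One line then gives the $L_\infty$ equations in all arities, and the formula is independent of the chart. A general homotopy equivalence is brought to this form by adding a \emph{trivial} acyclic bundle to $E$, which is a strict morphism on functions.

The ingredients have known sources. Taking such a critical value is the elimination of generalized auxiliary fields of the Batalin--Vilkovisky formalism \cite{Henneaux,DGH}. Geng, Losev and Lysov \cite[Section 3]{GLL} call it the classical BV pushforward, and our computations \eqref{eq:chain} and \eqref{eq:key} appear there for an odd bracket on a product of two manifolds. Cattaneo and Mnev \cite{CM} show that the BV pushforward of observables is a quasi-isomorphism. That a stationary value defines an $L_\infty$ morphism whose derivatives are algebra maps is an idea of Voronov \cite{Voronov}. Proposition \ref{prop:stable} is a form of the classical fact that homotopy equivalent complexes are isomorphic up to contractible summands. Our contribution is to observe that these ideas globalize without choosing a connection and together give the whole theorem. We prove what we need of them.

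\medskip
\noindent\textbf{Notation and conventions.}
We work over $\mathbb R$, differentials have degree $+1$, and partial derivatives act from the left. Bundles have finite rank in each degree and may be unbounded. The components of $M$ can be treated separately, so we take $M$ connected. We abbreviate $\mathcal O_{T^*[1]E}$ to $A_E$.

\medskip
\noindent\textbf{Remark about degree shifts.}
The big bracket has degree $-2$. Maurer--Cartan elements therefore have degree $3$, and the $n$-th component of an $L_\infty\{2\}$ morphism has degree $3-3n$.

\section{Dg vector bundles and the shifted cotangent bundle}

This section fixes the coordinate description of $A_E$; see \cite{Roytenberg,Campos} for background.

\medskip
\noindent\textbf{The big bracket.}
Choose coordinates $x^i$ on $M$ and a homogeneous local frame $\xi^\alpha$ of $E$, with dual frame $\theta_\alpha$. Locally $A_E$ consists of the graded polynomials in $p_i,\xi^\alpha,\theta_\alpha$ whose coefficients are smooth functions of $x$. For $\xi^\alpha\in E_k$ the gradings are
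\[
\begin{array}{c|cccc}
 & x^i & p_i & \xi^\alpha & \theta_\alpha\\ \hline
\text{degree} & 0 & 2 & 1+k & 1-k\\
\text{biweight} & (0,0) & (1,1) & (0,1) & (1,0).
\end{array}
\]
The big bracket is the canonical Poisson bracket with conjugate pairs $\{p_i,x^i\}=\{\theta_\alpha,\xi^\alpha\}=1$. Under a change of coordinates on $M$, the $p_i$ transform like the $\partial/\partial x^i$. Under a change of frame $\xi'=G(x)\xi$, the $\theta_\alpha$ transform dually and
\begin{equation}\label{eq:frame}
p_i'=p_i-\sum_{\alpha,\beta}(G^{-1}\partial_iG)^\alpha_\beta\,\xi^\beta\theta_\alpha .
\end{equation}
A $C^\infty(M)$-linear lift of vector fields of the form $\partial/\partial x^i\mapsto p_i+(\text{terms }\xi\theta)$ is the same thing as a connection on $E$. It identifies $A_E$ with the sections of $S(TM[-2]\oplus E^*[-1]\oplus E[-1])$.

\medskip
\noindent\textbf{The differential.}
The differential of $E$ is encoded by the function
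\begin{equation}\label{eq:theta}
\Theta_E=\sum_\alpha (d\xi^\alpha)\,\theta_\alpha ,
\end{equation}
which has degree $3$ and biweight $(1,1)$ and satisfies $\{\Theta_E,\Theta_E\}=0$. The differential of $A_E$ is $d=\{\Theta_E,-\}$. It is $C^\infty(M)$-linear, since $\Theta_E$ contains no $p_i$. For $a$ of degree $3$ we put
\begin{equation}\label{eq:Q}
Q(a)=da+\tfrac12\{a,a\}=\tfrac12\{\Theta_E+a,\Theta_E+a\}.
\end{equation}
If $E$ is unbounded, the sums in \eqref{eq:frame} and \eqref{eq:theta} are infinite. The proof is the same in that case, and Remark \ref{rem:unbounded} checks convergence.

\section{Proof of the main result}

\begin{Definition}
A \emph{homotopy equivalence} of dg vector bundles consists of dg bundle maps $f\colon E\to F$ and $g\colon F\to E$, together with bundle maps $H_E$, $H_F$ of degree $-1$ satisfying $\id_E-gf=dH_E+H_Ed$ and $\id_F-fg=dH_F+H_Fd$.
\end{Definition}

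\begin{Theorem}[Campos]\label{thm:main}
For every homotopy equivalence there is an $L_\infty\{2\}$ quasi-isomorphism $\cU\colon \mathcal O_{T^*[1]E}\rightsquigarrow \mathcal O_{T^*[1]F}$ such that
\begin{enumerate}
\item[(i)] each $\cU_n$ is $C^\infty(M)$-multilinear;
\item[(ii)] $\cU$ is compatible with the product, so that it is an $\infty$-morphism of shifted Poisson algebras;
\item[(iii)] $\cU_n$ has biweight $(1-n,1-n)$;
\item[(iv)] $\cU_1$ is the natural extension of $f\oplus g^*$ to an algebra map: it equals $S(\id_{TM}\oplus g^*\oplus f)$ with respect to suitable connections on $E$ and $F$.
\end{enumerate}
\end{Theorem}

As in \cite{Campos}, the morphisms meant in (ii) are those of \cite{BCSX}; see also Remark \ref{rem:product}. We handle them through the series $\cU(a)=\sum_{n\ge1}\frac1{n!}\cU_n(a,\dots,a)$. Here $a\in\fm\otimes A_E$ has degree $3$, and $\fm$ is a nilpotent ideal of auxiliary graded parameters. If $D_a\cU$ denotes the derivative of the series at $a$, the $L_\infty$ equations and (ii) read
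\begin{align}
Q(\cU(a))&=D_a\cU\,(Q(a)),\label{eq:Linf}\\
D_a\cU\,(bc)&=D_a\cU(b)\,D_a\cU(c).\label{eq:mult}
\end{align}
This standard notation is recalled in the Appendix.

\subsection{Removing an acyclic summand in a chart}\label{sec:local}

Let $C=F\oplus K$ be a direct sum of dg vector bundles in which every fiber of $K$ is acyclic. The ranks of $d$ on $K_{i-1}$ and on $K_i$ are lower semicontinuous and add up to the rank of $K_i$, so they are constant. Hence $dK$ is a subbundle. Fix a graded complement $R$ of it. Then $K=R\oplus dR$, and $d\colon R\to dR$ is an isomorphism.

Over a chart of $M$, choose a frame of $F$ and a frame $e_\alpha$ of $R$, and give $K$ the frame $e_\alpha,de_\alpha$. Divide the coordinates of $A_C$ into three groups:
\[
w=\text{the coordinates of }A_F\text{ (including }x,p),\qquad
y=\bigl(de_\alpha,\ e_\alpha^*\bigr),\qquad
z=\bigl((de_\alpha)^*,\ e_\alpha\bigr).
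\]
The variables $y$ are conjugate to the variables $z$, and
\begin{equation}\label{eq:split}
\Theta_C=\Theta_F(w)+\sum_\alpha (de_\alpha)\,e_\alpha^* .
\end{equation}

Let $a\in\fm\otimes A_C$ have degree $3$, and put $S=\Theta_C+a$. By \eqref{eq:split}, the critical point equations $\frac{\partial S}{\partial y}(w,y,0)=0$ have the fixed point form
\begin{equation}\label{eq:fixed}
de_\alpha=\pm\frac{\partial a}{\partial e_\alpha^*}(w,y,0),\qquad
e_\alpha^*=\pm\frac{\partial a}{\partial (de_\alpha)}(w,y,0).
\end{equation}
If two values of $y$ agree modulo $\fm^k$, the right-hand sides agree modulo $\fm^{k+1}$. So there is exactly one solution $y=y_a(w)$, and iteration from $y=0$ reaches it in finitely many steps. The iteration expresses $y_a$ as a series of multilinear expressions in $a$ without constant term. Define an algebra map $\varphi_a$ and a series $\cV$ by
\begin{equation}\label{eq:def}
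\varphi_a(u)=u\bigl(w,y_a(w),0\bigr),\qquad \Theta_F+\cV(a)=\varphi_a(S).
\end{equation}
Thus $\Theta_F+\cV(a)$ is the critical value of $S|_{z=0}$ with respect to $y$.

\begin{Proposition}\label{prop:local}
Over the chart, $\cV\colon A_C\rightsquigarrow A_F$ is an $L_\infty\{2\}$ morphism satisfying \textup{(i)--(iii)}. Its first component is the surjection that sets $y=z=0$, and $\ker\cV_1$ has a $C^\infty(M)$-linear contracting homotopy.
\end{Proposition}

\begin{proof}
By construction $\varphi_a(\partial S/\partial y^j)=0$ for every $j$. For each variable $w$, the chain rule therefore gives
\begin{equation}\label{eq:chain}
\frac{\partial\,\varphi_a(S)}{\partial w}
=\varphi_a\Bigl(\frac{\partial S}{\partial w}\Bigr)
+\sum_j\frac{\partial y_a^j}{\partial w}\,\varphi_a\Bigl(\frac{\partial S}{\partial y^j}\Bigr)
=\varphi_a\Bigl(\frac{\partial S}{\partial w}\Bigr).
\end{equation}
Replacing $a$ by $a+\varepsilon b$, with $\varepsilon^2=0$, moves $y_a$ by a multiple of $\varepsilon$. For the same reason this leaves $S(w,y_a,0)$ unchanged, so $\cV(a+\varepsilon b)=\cV(a)+\varepsilon\varphi_a(b)$. In other words,
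\[
D_a\cV=\varphi_a .
\]
Since $\varphi_a$ is multiplicative, \eqref{eq:mult} holds. Since $\varphi_a$ is $C^\infty(M)$-linear, so is each $\cV_n$ in one argument, and by symmetry in all of them. Moreover $\cV_1=\varphi_0$ sets $y=z=0$.

In $\{S,S\}$, every term that comes from a conjugate pair $(y,z)$ has a factor $\partial S/\partial y^j$ and is killed by $\varphi_a$. By \eqref{eq:chain}, the remaining terms are sent to $\{\varphi_aS,\varphi_aS\}$. Using \eqref{eq:Q} we obtain \eqref{eq:Linf}:
\begin{equation}\label{eq:key}
Q(\cV(a))=\tfrac12\{\varphi_aS,\varphi_aS\}=\tfrac12\varphi_a\{S,S\}=D_a\cV\,(Q(a)).
\end{equation}

For (iii), take $a=\sum_{i=1}^n t_ia_i$, where $a_i$ has biweight $\omega_i$, and give the parameter $t_i$ the biweight $(1,1)-\omega_i$. Then $S$ has biweight $(1,1)$ and the iteration \eqref{eq:fixed} is homogeneous, so $\cV(a)$ has biweight $(1,1)$. Its coefficient of $t_1\cdots t_n$, which is $\pm\cV_n(a_1,\dots,a_n)$, thus has biweight $\sum_i\omega_i+(1-n,1-n)$.

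Finally, by \eqref{eq:split}, the differential preserves the functions of $w$ and sends the variables $z$ bijectively to the variables $y$, up to sign. Let $\kappa$ be the derivation with $\kappa(dz)=z$ and $\kappa(z)=\kappa(w)=0$. Then $\nu=d\kappa+\kappa d$ is the derivation that counts the factors $y$ and $z$ of a monomial. It commutes with $d$ and is invertible on $\ker\cV_1$, so $\kappa\nu^{-1}$ is the required homotopy.
\end{proof}

\subsection{The global case}

\begin{Proposition}\label{prop:global}
For $C=F\oplus K$ as above, formula \eqref{eq:def} defines an $L_\infty\{2\}$ quasi-isomorphism $\cV\colon A_C\rightsquigarrow A_F$ over all of $M$, satisfying \textup{(i)--(iii)}.
\end{Proposition}

\begin{proof}
Changing the coordinates on $M$ or the frame of $F$ affects only $w$, and does so by the transition functions of $A_F$. Changing the frame of $R$ transforms $y$ and $z$ linearly and separately. By \eqref{eq:frame} it also adds to $p_i$ multiples of $e_\alpha e_\beta^*$ and $(de_\alpha)(de_\beta)^*$, but these vanish at $z=0$. So $S|_{z=0}$ only undergoes an invertible linear substitution in $y$, which does not alter its critical value. Hence the local morphisms glue.

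Since $d$ and $\cV_1$ are $C^\infty(M)$-linear, a partition of unity patches local preimages under $\cV_1$, and also the local contracting homotopies of $\ker\cV_1$. Thus $\cV_1$ is surjective with acyclic kernel on the sections over any open set.
\end{proof}

It remains to put an arbitrary homotopy equivalence in this form. Call a dg vector bundle \emph{trivial} if it is the product of $M$ with a cochain complex.

\begin{Proposition}\label{prop:stable}
Given a homotopy equivalence, there are a trivial acyclic dg vector bundle $L$ and dg bundle maps
\[
P=(f,\lambda)\colon E\oplus L\to F,\qquad I=(g,\gamma)\colon F\to E\oplus L
\]
such that $PI=\id_F$ and the fibers of $\ker P$ are acyclic.
\end{Proposition}

\begin{proof}
Every vector bundle on a manifold is a direct summand of a trivial one of finite rank. So there are a trivial graded bundle $T$ and maps $j\colon F\to T$ and $q\colon T\to F$ of degree $0$ with $qj=\id_F$. Put $L_i=T_i\oplus T_{i-1}$ with $d(u,v)=(0,u)$, and let
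\[
\lambda(u,v)=qu+d(qv),\qquad \gamma(s)=(jH_F\,ds,\ jH_Fs).
\]
Both maps commute with $d$, and $\lambda\gamma=H_Fd+dH_F=\id_F-fg$. Hence $PI=\id_F$. On each fiber $f$ is a quasi-isomorphism and $L$ is acyclic. So $P$ is a surjective quasi-isomorphism there, and its kernel is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $C=E\oplus L=I(F)\oplus\ker P$. If we use the same constant frame of $L$ in every chart, then $L$ contributes nothing to \eqref{eq:frame}, and $\Theta_L$ involves only the fiber coordinates of $L$. Sending each coordinate of $A_E$ to itself therefore defines a strict morphism of dg Poisson algebras $\iota\colon A_E\to A_C$. It is $C^\infty(M)$-linear and preserves biweights. It is a quasi-isomorphism, because it is a right inverse of the map $\cV_1$ that Proposition \ref{prop:global} attaches to $C=E\oplus L$.

Now let $\cV\colon A_C\rightsquigarrow A_F$ be the morphism attached to the other decomposition, $C\cong F\oplus\ker P$, and set
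\[
\cU(a)=\cV(\iota a).
\]
This is an $L_\infty\{2\}$ quasi-isomorphism satisfying (i)--(iii). The algebra map $\cV_1$ acts as $P$ on $C$ and as $I^*$ on $C^*$, so $\cU_1$ acts as $f$ on $E$ and as $g^*$ on $E^*$. By \eqref{eq:frame}, $\cU_1(p_i)=p_i+(\text{terms }\xi\theta)$. Hence $\cU_1$ carries the lift of vector fields given by any connection on $E$ to the lift given by a connection on $F$, which proves (iv).
\end{proof}

Exchanging $E$ and $F$ gives the morphism in the opposite direction.

\subsection{Remarks about the statement}

\begin{Remark}[Unbounded bundles]\label{rem:unbounded}
For \eqref{eq:frame} and \eqref{eq:theta} to make sense when $E$ is unbounded, $E^*\otimes E$ must be read as $\mathrm{Hom}(E,E)$. Accordingly, a function of given degree and biweight is a possibly infinite sum $\sum_J c_J\theta_J$ over the monomials $\theta_J$ in $\theta$, where each $c_J$ is, locally on $M$, a polynomial in $\xi$ and $p$.

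Say that a family of functions tends to zero if each $\theta_J$ occurs, locally on $M$, in only finitely many of its members. Such a family can be summed. For every $u$ the family $(\partial u/\partial\xi^\alpha)_\alpha$ tends to zero, which is why the bracket is defined. Suppose that under some substitution the images of the $\theta_\alpha$ tend to zero. Then only finitely many terms $c_J\theta_J$ contribute to each coefficient of the result. So the substitution is defined, preserves families that tend to zero, and obeys the chain rule.

Changes of frame have this property because each $E_i$ has finite rank. By induction, so does every step of the iteration \eqref{eq:fixed}: the new images of the $e_\alpha^*$ are obtained by applying the previous substitution to the family $\pm\partial a/\partial(de_\alpha)$. The proof therefore applies as written. Where uncompleted algebras make sense, for instance over a point, it applies to them as well, since \eqref{eq:def} sends polynomials to polynomials.
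\end{Remark}

\begin{Remark}[Compatibility with the product]\label{rem:product}
Campos identifies condition (ii) with the notion of morphism of \cite{BCSX}, and describes it by calling the $\cU_n$ derivations with respect to $\cU_1$. For $n=2$ this is exactly the rule \eqref{eq:leibniz} of \cite{BCSX}. For $n\ge3$ that rule also contains products of lower components, and no construction can omit them.

Indeed, let $M$ be a point, let $F=0$, and let $E$ have basis $e,de$. Put $u=(de)\,e^*$. The $L_\infty$ equations on $(e,e^*)$ and on $(e,u,e^*)$ give
\[
\cU_2(de,e^*)=\pm1,\qquad \cU_3(de,u,e^*)\pm\cU_2(1,u)=\pm\,\cU_2(de,e^*).
\]
But $\cU_1$ kills both factors of $u$, so every derivation along $\cU_1$ in the literal sense vanishes on $u$, contradicting these equations.
\end{Remark}

\section{Application to $L_\infty$ algebroids}

For $E$ in non-positive degrees, an $L_\infty$ algebroid structure is a Maurer--Cartan element $\mu=\sum_{k\ge2}\mu_k$ with $\mu_k$ of biweight $(k,1)$; see \cite{Campos}. By (iii), $\cU_n(\mu,\dots,\mu)$ only has components of biweight $(k,1)$ with $k>n$. So the series $\cU(\mu)$ is finite in each biweight, and by \eqref{eq:Linf} it is a Maurer--Cartan element of the same type. If $F$ is also in non-positive degrees, the transferred $L_\infty$ algebroid thus has a closed description: $\Theta_F+\cU(\mu)$ is the critical value in $y$ of $(\Theta_C+\iota\mu)|_{z=0}$.

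\appendix
\section{Recollections about $\infty$-morphisms}

We recall the description of $L_\infty$ morphisms as formal maps \cite[Section 4]{Kontsevich}. Let $A$ and $A'$ be dg Poisson algebras with brackets of degree $-2$. The parameters are taken in graded commutative algebras $\Lambda=\mathbb R[t_1,\dots,t_r]/(t_1^2,\dots,t_r^2)$, with any number of generators of any degrees, and $\fm=(t_1,\dots,t_r)$. All operations are extended $\Lambda$-linearly by the Koszul rule.

A sequence of degree $0$ maps $\cU_n\colon S^n(A[3])\to A'[3]$, $n\geq 1$, defines the series $\cU(a)=\sum_n\frac1{n!}\cU_n(a,\dots,a)$ on elements $a\in\fm\otimes A$ of degree $3$. By symmetrization, every degree-preserving series of multilinear expressions in $a$ without constant term has this form. For $a=\sum_i t_ia_i$ with $\deg t_i=3-\deg a_i$, the coefficient of $t_1\cdots t_n$ in $\cU(a)$ is $\pm\cU_n(a_1,\dots,a_n)$, so the series determines the sequence. The derivative is defined by
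\[
\cU(a+\varepsilon b)=\cU(a)+\varepsilon\,D_a\cU(b),
\]
where $b\in\Lambda\otimes A$ is homogeneous and $\varepsilon$ is one more parameter, of degree $3-\deg b$.

Write $a_I=(a_i)_{i\in I}$, and let $I\sqcup J$ run over the decompositions of $\{1,\dots,n\}$. With Koszul signs, the coefficient of $t_1\cdots t_n$ in \eqref{eq:Linf} is
\[
d\,\cU_n(a_1,\dots,a_n)+\frac12\sum_{I,J\neq\emptyset}\pm\{\cU_{|I|}(a_I),\cU_{|J|}(a_J)\}
=\sum_i\pm\,\cU_n(da_i,\dots)+\sum_{i<j}\pm\,\cU_{n-1}(\{a_i,a_j\},\dots).
\]
These are the equations defining an $L_\infty\{2\}$ morphism, which is called a quasi-isomorphism when $\cU_1$ is one. The same coefficient in \eqref{eq:mult} is
\begin{equation}\label{eq:leibniz}
\cU_{n+1}(a_1,\dots,a_n,bc)=\sum_{I,J}\pm\,\cU_{|I|+1}(a_I,b)\;\cU_{|J|+1}(a_J,c),\qquad n\ge0 .
\end{equation}
An $L_\infty\{2\}$ morphism satisfying \eqref{eq:leibniz} is by definition a morphism of derived Poisson algebras \cite[Section 2.2]{BCSX}.

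\end{document}
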